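\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setenumerate[0]{label=(\roman*),font=\normalfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\RP}{RP}
\DeclareMathOperator{\LP}{LP}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Finite projections in Baer $*$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16W10, 46L05, 06C15}
\keywords{Baer $*$-ring, Rickart $*$-ring, finite projection, dilation, unitification}

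\begin{abstract}
This article proves that the supremum of two finite projections in a Baer
$*$-ring is finite, answering a question of Berberian. Neither comparability nor
the parallelogram law is assumed. In fact, the theorem holds in every Rickart
$*$-ring in which sequences of projections have suprema, and the finite
projections of such a ring are exactly the projections of an ideal. The proof
obtains square roots by dilating bounded sequences to sequences of isometries,
and replaces comparability by a counting argument. A short final section solves
Berberian's unitification problem: every weakly Rickart $*$-ring is an ideal of
a Rickart $*$-ring with the same right projections.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textit{Baer $*$-rings}~\cite{kaplansky:rings,berberian} are Kaplansky's
algebraic setting for the theory of projections in von Neumann algebras. They
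are the rings with involution in which the right annihilator of each subset is
generated by a projection. Asking this only of single elements gives the
\textit{Rickart $*$-rings}. Neither definition mentions scalars, positivity or a
norm, yet both allow one to speak of equivalent projections, and hence of
\textit{finite} projections: those not equivalent to a proper subprojection.

Much of the classical theory has been carried over to Baer $*$-rings only under
extra axioms that stand in for spectral theory. We show that one of its basic
theorems needs no such axiom.

\subsection{Suprema of finite projections}

The supremum of two finite projections is finite in a
factor~\cite{murray-von-neumann}, and more generally in an
AW*-algebra~\cite{kaplansky:projections}. The standard proof has two
ingredients. The \textit{parallelogram law}
\[
    (e \vee f) - e \sim f - (e \wedge f)
\]
reduces the claim to orthogonal projections. \textit{Generalised comparability},
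which says that any two projections become comparable on the two summands of a
suitable central decomposition, then handles the orthogonal case. The theorem
therefore holds for Baer $*$-rings with both properties
(see~\cite{kaplansky:rings} and~\cite[Section~17]{berberian}), and the first
property implies the second~\cite{maeda-holland}. Berberian asked whether
generalised comparability alone is enough~\cite[Section~17]{berberian}.

We remove both assumptions. We also weaken the completeness of the projection
lattice to countable completeness (Theorem~\ref{t:main}).

\begin{theorem*}
In a Rickart $*$-ring in which every sequence of projections has a supremum, and
in particular in a Baer $*$-ring, the supremum of two finite projections is
finite.
\end{theorem*}

At this level of generality, central covers and the decomposition into types are
not available. The closest earlier results in the countable setting are those of
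Handelman~\cite{handelman:finite} and Ara~\cite{ara} on finiteness and
equivalence in Rickart C*-algebras, where spectral theory is given from the
start.

\subsection{Square roots and counting}

Suppose that $e \vee f$ is infinite. Then it dominates a nonzero projection $g$
that is the supremum of countably many orthogonal copies of itself. We would like
to cut $g$ into a piece that embeds in $e$ and a piece that embeds in $f$.
Multiplication by $e$ and $f$ gives suitable injections, but turning them into
partial isometries takes square roots.

The copies of $g$ supply these square roots. That an infinite orthonormal
sequence can force analytic structure is the content of Sol\`er's theorem on
Hermitian spaces~\cite{soler}, whose bearing on Baer $*$-rings was raised by
Holland~\cite{holland}. Since $gAg$ is not a division ring, we use dilation
instead. Christensen and Pedersen used dilation to find suprema of increasing
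sequences in properly infinite AW*-algebras~\cite{christensen-pedersen}, and
Di~Meglio and Heunen used it, in the absence of a norm, to obtain
$\ell^2$-products from directed colimits of isometries~\cite{di-meglio-heunen}.
Proposition~\ref{p:l2} is the countable version of the latter result that we
need.

It remains to show, without comparability, that $g$ is not the sum of two finite
projections $p$ and $q$. We cut each of infinitely many copies of $g$ into a piece
that is placed in $p$ and a piece that is placed in $q$, arranging that all the
cuts commute. By the pigeonhole principle, some nonzero part of $g$ is then placed
infinitely often on the same side.

\subsection{Rings without a unit}

The non-unital counterparts of Rickart $*$-rings are the \textit{weakly Rickart
$*$-rings}. Berberian also asked whether each of them embeds in a Rickart
$*$-ring, and whether right projections can be
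preserved~\cite[p.~33]{berberian}. He gave a partial solution, and further
partial results appear in~\cite{khairnar-waphare,more-khairnar-waphare}. An
elementary argument, independent of the rest of the article, gives the full
answer (Theorem~\ref{t:unit}).

\begin{theorem*}
Every weakly Rickart $*$-ring is a $*$-ideal of a Rickart $*$-ring in which its
elements have the same right projections.
\end{theorem*}

\subsection{Further questions}

We do not know whether the first theorem holds in all Rickart $*$-rings. Nor do we
know whether $xy = 1$ implies $yx = 1$ in a Baer $*$-ring whose unit is finite.
Our argument starts from a non-unitary isometry, and a one-sided inverse does not
obviously provide one.

\section{Recap of Rickart \texorpdfstring{$*$}{*}-rings}
\label{s:recap}

This section fixes terminology and records what is needed about infinite
projections. The facts stated without proof can be found
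in~\cite[Sections~1--5]{berberian}.

\subsection{Projections and equivalence}

A \textit{projection} in a $*$-ring is an element $e$ with $e = e^* = e^2$.
Projections are ordered by declaring that $e \leq f$ when $ef = e$. A
\textit{Rickart $*$-ring} is a unital $*$-ring $A$ in which each element $x$ has a
projection $\RP(x)$, its \textit{right projection}, such that
\[
    xy = 0 \iff \RP(x)y = 0
\]
for all $y \in A$. It is the least projection $e$ with $xe = x$. The \textit{left
projection} of $x$ is $\LP(x) = \RP(x^*)$. In a Rickart $*$-ring, the projections
form a lattice, and $x^*x = 0$ implies $x = 0$, so that $\RP(x^*x) = \RP(x)$.

We call a Rickart $*$-ring \textit{countably complete} if every sequence of
projections has a supremum. Baer $*$-rings are precisely the Rickart $*$-rings
whose projection lattice is complete, so they are countably complete. For each
projection $g$, the corner $gAg$ is a Rickart $*$-ring whose right projections
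and suprema agree with those of $A$. In particular, it inherits countable
completeness.

Two observations will be used often. First, if $e = \sup_n e_n$, then
\begin{equation}
    \label{e:sup}
    xe_n = 0 \text{ for all } n \quad\implies\quad xe = 0,
\end{equation}
because $1 - \RP(x)$ is an upper bound of the $e_n$. Second,
\begin{equation}
    \label{e:commute}
    y \text{ commutes with } x \text{ and } x^*
    \quad\implies\quad
    y \text{ commutes with } \RP(x).
\end{equation}
Indeed, writing $e = \RP(x)$, we have $xy(1-e) = 0$ and so $ey(1-e) = 0$, and the
same holds with $y^*$ in place of $y$.

A \textit{partial isometry} is an element $w$ for which $w^*w$ is a projection. In
this case $w = ww^*w$ and $ww^*$ is a projection, and we call $w^*w$ and $ww^*$
\textit{equivalent}, written $w^*w \sim ww^*$. The map $e \mapsto wew^*$ is an
order isomorphism from the subprojections of $w^*w$ to those of $ww^*$. An
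\textit{isometry} is an element $w$ with $w^*w = 1$. We write $e \precsim f$ if
$e$ is equivalent to a subprojection of $f$. Equivalence respects finite
orthogonal sums.

A projection $e$ is \textit{finite} if $e \sim f \leq e$ implies $f = e$, and
\textit{infinite} otherwise. If $e \precsim f$ and $f$ is finite, then so is $e$.

\subsection{Infinite projections}

From here to the end of Section~\ref{s:finite}, let $A$ be a countably complete
Rickart $*$-ring. The next lemma is Kaplansky's orthogonal additivity of
equivalence~\cite{kaplansky:rings}. We give the proof to show that countable
suprema suffice.

\begin{lemma}
\label{l:add}
Let $(w_n)$ be a sequence of partial isometries in $A$ such that the projections
$e_n = w_n^*w_n$ are pairwise orthogonal, as are the projections
$f_n = w_nw_n^*$. Let $e = \sup_n e_n$ and $f = \sup_n f_n$. If $ef = 0$, then
there exists $w \in A$ such that $w^*w = e$, $ww^* = f$, and $we_n = w_n$ for
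all~$n$.
\end{lemma}

\begin{proof}
Let $u = \sup_n \LP(e_n + w_n)$, so that $u(e_n + w_n) = e_n + w_n$. As
\[
    (e_n - w_n)^*(e_m + w_m) = 0
\]
for all $m$ and $n$, we have $u(e_n - w_n) = 0$ by~\eqref{e:sup}. Hence
$2ue_n = 2uw_n = e_n + w_n$, and so also $2uf_n = w_n^* + f_n$. The element
$w = 2fue$ therefore satisfies $we_n = w_n$ and $w^*f_n = w_n^*$. It follows that
$(w^*w - e)e_n = 0$ and $(ww^* - f)f_n = 0$ for all $n$. By~\eqref{e:sup},
$w^*w = e$ and $ww^* = f$.
\end{proof}

\begin{definition}
A projection $g$ is \textit{self-similar} if it is nonzero and is the supremum of
an infinite orthogonal sequence of projections, each equivalent to $g$.
\end{definition}

\begin{lemma}
\label{l:infinite}
For a projection $e$ in $A$, the following are equivalent:
\begin{enumerate}
    \item $e$ is infinite;
    \item $e$ dominates an infinite orthogonal sequence of equivalent nonzero
    projections;
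    \item $e$ dominates a self-similar projection.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v^*v = e$ and $vv^* < e$, then the projections $v^n(e - vv^*)v^{*n}$ form a
sequence as in (ii). Given such a sequence, index it as $(d_{k,n})_{k,n \geq 0}$,
and let
\[
    g_k = \sup_{n} d_{k,n}
    \qquad\text{and}\qquad
    g = \sup_{k \geq 1} g_k.
\]
The projections $g_k$ are pairwise orthogonal, and $gg_0 = 0$. By
Lemma~\ref{l:add}, we have $g_k \sim g_0 \sim g$ for all $k \geq 1$, so $g$ is
self-similar. Finally, self-similar projections are infinite, so (iii)
implies~(i).
\end{proof}

\section{Square-summable sequences and bounded elements}
\label{s:bounded}

Fix a self-similar projection $g$ in $A$, and let $R = gAg$. In this section we
order $R$, show that its square-summable sequences can be summed, and conclude
that its bounded elements form a real C*-algebra. Everything here takes place
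inside $R$, so, in this section only, we write $1$ for its unit $g$.

By self-similarity, there are elements $s_0, s_1, \ldots$ of $R$ with
\[
    s_m^*s_n = \delta_{mn}
    \qquad\text{and}\qquad
    \sup_n s_ns_n^* = 1.
\]
We call the elements $s_n^*x$ the \textit{coordinates} of $x \in R$.
By~\eqref{e:sup}, they determine~$x$.

\begin{lemma}
\label{l:add-R}
For partial isometries in $R$, Lemma~\ref{l:add} holds without the assumption
that $ef = 0$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:add} applies to the partial isometries $s_1w_ns_0^*$. If $w'$ is the
resulting element, then $w = s_1^*w's_0$ has the required properties.
\end{proof}

\subsection{Order}

For Hermitian $a, b \in R$, write $a \leq b$ if $b - a = x^*x$ for some
$x \in R$. The identity
\[
    x^*x + y^*y = (s_0x + s_1y)^*(s_0x + s_1y)
\]
shows that this relation is transitive. It is also antisymmetric, since the
right-hand side vanishes only when $x = y = 0$. The resulting partial order is
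compatible with addition and with the maps $a \mapsto y^*ay$. It extends the order
on projections. Indeed, if $e$ and $f$ are projections and $f - e = x^*x$, then
compressing by $1 - f$ gives $e(1-f) = 0$.

This order and the next lemma have counterparts for $*$-categories, due to
Di~Meglio~\cite[Sections~5 and~6]{di-meglio}.

\begin{lemma}
\label{l:invert}
For each $x \in R$, the element $1 + x^*x$ is invertible in $R$.
\end{lemma}

\begin{proof}
Let $z = s_0 + s_1x$ and $u = \LP(z)$. As $z^*(s_0x^* - s_1) = 0$, we have
$us_1 = us_0x^*$. Hence
\[
    1 = s_0^*z = s_0^*uz = (s_0^*us_0)(1 + x^*x).
\]
Both factors on the right are Hermitian, so they are mutually inverse.
\end{proof}

In particular, each positive integer is invertible, so $R$ is an algebra over
$\mathbb{Q}$. Multiplication by a positive rational preserves the order, because
$x^*x/n$ is the sum of $n$ copies of $(x/n)^*(x/n)$. Hence every Hermitian element
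that lies above a positive rational is invertible.

\subsection{Square-summable sequences}

The next proposition is a countable form of the existence of $\ell^2$-products
in~\cite[Section~4.2 and Theorem~5.1]{di-meglio-heunen}; see
also~\cite{christensen-pedersen}. We realise the given sequence as the
coefficients of one element along new isometries $u_n$, and then carry the $u_n$
back to the~$s_n$.

\begin{proposition}
\label{p:l2}
Let $(x_n)_{n \geq 0}$ be a sequence in $R$, and let $t$ be a positive rational.
If
\[
    \sum_{k < n} x_k^*x_k \leq t^2
\]
for all $n$, then there is a unique $x \in R$ with coordinates $x_n$. It satisfies
$x^*x \leq 4t^2$.
\end{proposition}

\begin{proof}
Let $r_n = 4t^2 - \sum_{k<n} x_k^*x_k$. As $r_n \geq 3t^2$, it is invertible. The
element $c_n = x_nr_n^{-1}x_n^*$ satisfies
\[
    1 - c_n = (1 - c_n)^2 + x_nr_n^{-1}r_{n+1}r_n^{-1}x_n^* \geq 0,
\]
so $1 - c_n = d_n^*d_n$ for some $d_n \in R$. Define $v_0 = 2ts_0$, and then
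\[
    u_n = v_nr_n^{-1}x_n^* + s_{n+1}d_n
    \qquad\text{and}\qquad
    v_{n+1} = v_n - u_nx_n.
\]

We claim that $u_0, \ldots, u_{n-1}$ and $v_n$ lie in $s_0R + \cdots + s_nR$, and
that
\[
    v_n^*v_n = r_n,
    \qquad
    u_k^*v_n = 0,
    \qquad\text{and}\qquad
    u_j^*u_k = \delta_{jk}
\]
for all $j, k < n$. This is clear for $n = 0$. Suppose that it holds for $n$. Then
$s_{n+1}^*$ annihilates $v_n$ and each $u_k$ with $k < n$. Hence
\[
    u_n^*u_n = c_n + d_n^*d_n = 1,
    \qquad
    u_n^*v_n = x_n,
    \qquad\text{and}\qquad
    u_k^*u_n = 0
\]
for all $k < n$. It follows that $u_k^*v_{n+1} = 0$ for all $k \leq n$, and that
\[
    v_{n+1}^*v_{n+1} = r_n - x_n^*x_n = r_{n+1}.
\]
This proves the claim.

As $v_0 = v_{n+1} + \sum_{k \leq n} u_kx_k$, we have $u_n^*v_0 = x_n$ for all $n$.
Lemma~\ref{l:add-R}, applied to the partial isometries $u_ns_n^*$, gives an
isometry $w \in R$ with $ws_n = u_n$ for all~$n$. Let $x = w^*v_0$. Then
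$s_n^*x = u_n^*v_0 = x_n$, and
$x^*x = v_0^*ww^*v_0 \leq v_0^*v_0 = 4t^2$.
\end{proof}

\subsection{Bounded elements}

Let $B$ be the set of all $x \in R$ such that $x^*x \leq t^2$ for some positive
rational $t$, and let $\norm{x}$ be the infimum of all such $t$. This is the usual
bounded subring of an ordered $*$-ring (see, e.g.,~\cite{handelman:rings}). It
contains every projection of $R$.

A unital \textit{real C*-algebra} is a unital real Banach $*$-algebra in which
$\norm{x^*x} = \norm{x}^2$ and $1 + x^*x$ is invertible for all $x$. Such an
algebra is isometrically $*$-isomorphic to a norm-closed $*$-algebra of operators
on a real Hilbert space~\cite{goodearl}. Each of its Hermitian elements $h$
therefore has a \textit{continuous functional calculus}: a contractive unital
homomorphism $\varphi \mapsto \varphi(h)$ from the continuous real functions on
$[-\norm{h}, \norm{h}]$ into the algebra, with Hermitian values, that sends the
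identity function to~$h$.

\begin{proposition}
\label{p:cstar}
The set $B$ is a real C*-algebra.
\end{proposition}

\begin{proof}
Let $s$ and $t$ be positive rationals with $x^*x \leq t^2$ and $y^*y \leq s^2$.
Then $(xy)^*(xy) \leq t^2s^2$, and
\[
    (x+y)^*(x+y) \leq (1 + s/t)\,x^*x + (1 + t/s)\,y^*y \leq (t+s)^2.
\]
Also $xx^* \leq t^2$, because
\[
    t^2(t^2 - xx^*) = (t^2 - xx^*)^2 + x(t^2 - x^*x)x^*.
\]
Thus $B$ is a $*$-algebra over $\mathbb{Q}$ with a submultiplicative seminorm that
is preserved by the involution. If $h$ is Hermitian and $h^2 \leq t^2$, then
$h \leq t$, because
\[
    2t(t - h) = (t - h)^2 + (t^2 - h^2).
\]
Taking $h = x^*x$ gives $\norm{x}^2 \leq \norm{x^*x}$, and hence equality. The
inverse of $1 + x^*x$ lies in $B$ for every $x \in R$, since
$(1 + x^*x)^2 \geq 1$.

Next, we show that the seminorm is a norm. If $\norm{y} = 0$, then $ny^*y \leq 1$
for all~$n$. By Proposition~\ref{p:l2}, there exists $x \in R$ all of whose
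coordinates are $y$. By Lemma~\ref{l:add-R}, there is an isometry $w$ with
$ws_n = s_{n+1}$ for all $n$ and $s_0^*w = 0$. Comparing coordinates gives
$x = s_0y + wx$. Hence $x^*x = y^*y + x^*x$, and so $y = 0$.

For completeness, it suffices to sum each series $\sum_n y_n$ with
$\norm{y_n} < 4^{-n}$. For each $m \geq 0$, Proposition~\ref{p:l2}, with
$t = 2^{1-m}$, gives elements $a_m$ and $b_m$ of norm at most $2^{2-m}$ whose
$n$th coordinates vanish for $n < m$ and are, respectively, $2^{-n}$ and $2^ny_n$
for $n \geq m$. Comparing coordinates gives
\[
    a_m = 2^{-m}s_m + a_{m+1}
    \qquad\text{and}\qquad
    b_m = 2^ms_my_m + b_{m+1},
\]
so $a_m^*b_m = y_m + a_{m+1}^*b_{m+1}$. Hence
\[
    \Bigl\lVert a_0^*b_0 - \sum_{n<m} y_n \Bigr\rVert
    = \norm{a_m^*b_m} \leq 4^{2-m},
\]
and the series converges to $a_0^*b_0$. Finally, as $B$ is complete, multiplication
by rationals extends by continuity to multiplication by reals.
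\end{proof}

\section{Equivalence of left and right projections}
\label{s:equivalence}

We keep $g$, $R$, $B$ and the $s_n$ from Section~\ref{s:bounded}, but $1$ once more
denotes the unit of $A$. This section is devoted to the following proposition.

\begin{proposition}
\label{p:lp-rp}
For each $x \in Ag$, we have $\LP(x) \sim \RP(x)$.
\end{proposition}

The element $x$ need not lie in $R$, so $x^*x$ is not positive by definition. We
first rule out a negative part, and then cut $x$ along the spectrum of $x^*x$.

\begin{lemma}
\label{l:pieces}
For each $x \in Ag$, there are partial isometries $w_1, w_2, \ldots$ such that the
projections $w_n^*w_n$ are pairwise orthogonal with supremum $\RP(x)$, and the
projections $w_nw_n^*$ are pairwise orthogonal with supremum $\LP(x)$.
\end{lemma}

\begin{proof}
Let $h = x^*x$, a Hermitian element of $R$, and let $b$ be the inverse of
$g + h^2$ in~$R$. Both $b$ and $hb$ lie in $B$, because $(g + h^2)^2$ lies above
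$g$ and above $h^2$. The element $xb$ has the same left projection as $x$. As
$(xb)^*(xb) = b^2h$, it also has the same right projection. Replacing $x$ by $xb$,
we may assume that $h \in B$.

Using Proposition~\ref{p:cstar}, let $c = \max(-h, 0)^{1/2}$, so that
$chc = -c^4$. Let
\[
    y = (1-g)xc
    \qquad\text{and}\qquad
    z = s_0c^2 + s_1gxc.
\]
Then $y^*z = 0$ and $y^*y + z^*z = chc + c^4 = 0$. Hence $y + z = 0$, and so
$c^2 = s_0^*(y + z) = 0$. That is, $h = \max(h, 0)$.

For each $n \geq 1$, let
\[
    h_n = \max(h - 1/n,\, 0),
    \qquad
    k_n = \max(h,\, 1/n)^{-1/2},
    \qquad\text{and}\qquad
    q_n = \RP(h_n),
\]
and let $q_0 = 0$. By~\eqref{e:commute}, each $q_n$ commutes with all continuous
functions of $h$. As $h_n$ is a multiple of both $h_{n+1}$ and $h$, we have
$q_n \leq q_{n+1} \leq \RP(h)$. Let $q = \sup_n q_n$. Then $h_n(g - q) = 0$ for
all $n$, and $h_n \to h$ in $B$, so $h(g - q) = 0$. Hence $q = \RP(h) = \RP(x)$.

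Let $e_n = q_n - q_{n-1}$ and $w_n = xk_ne_n$. Since $(k_n^2h - g)h_n = 0$, we have
$k_n^2hq_n = q_n$, and so
\[
    w_m^*w_n = e_mk_mhk_ne_n = \delta_{mn}e_n.
\]
Thus the $w_n$ are partial isometries, and the projections $w_nw_n^*$ are pairwise
orthogonal. Their supremum $f$ lies below $\LP(x)$. Conversely, $k_n$ is invertible
in~$B$, and
\[
    (1-f)xe_n = (1-f)w_nk_n^{-1} = 0
\]
for all $n$. Hence $(1-f)x = 0$ by~\eqref{e:sup}, and so $f = \LP(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lp-rp}]
If $gx = 0$, then $\LP(x)$ is orthogonal to $\RP(x)$, and the claim follows from
Lemmas~\ref{l:pieces} and~\ref{l:add}.

In general, this special case applies to $(1-g)x$. Writing $p = \LP((1-g)x)$, we
obtain a partial isometry $v$ with $v^*v = p$ and $vv^* \leq g$. The element
$j = s_0 + s_1v$ then satisfies
\[
    j^*j = g + p \geq \LP(x)
    \qquad\text{and}\qquad
    jj^* \leq g.
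\]
Let $w_n$ be the partial isometries given by Lemma~\ref{l:pieces} for $x$. The
partial isometries $jw_n$ lie in $R$, so Lemma~\ref{l:add-R} yields
\[
    \RP(x) \sim j\LP(x)j^* \sim \LP(x). \qedhere
\]
\end{proof}

\section{Suprema of finite projections}
\label{s:finite}

We now come to the main theorem.

\begin{theorem}
\label{t:main}
In a countably complete Rickart $*$-ring, the supremum of two finite projections
is finite.
\end{theorem}

The proof has three steps. Section~\ref{s:refine} shows how to divide a projection
between two others. Section~\ref{s:count} repeats this division to show that a
self-similar projection is not a sum of two finite projections.
Section~\ref{s:conclusion} reduces the theorem to that case. In the first two
steps, $g$ and $R$ are as before.

\subsection{Refinement}
\label{s:refine}

The first lemma is a standard consequence of the equivalence of left and right
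projections.

\begin{lemma}
\label{l:refine}
Let $p$, $q$ and $t$ be projections in $R$ with $pq = 0$ and $t \leq p + q$. There
are projections $p' \leq p$, $q' \leq q$ and $t' \leq t$ such that
\[
    p' \sim t',
    \qquad
    q' \sim t - t',
    \qquad\text{and}\qquad
    (p - p') + (q - q') \sim p + q - t.
\]
\end{lemma}

\begin{proof}
Let $e = p + q$. For projections $a, b \leq e$, the projection $b - \RP(ab)$ is the
largest subprojection of $b$ that is orthogonal to $a$, so it equals
$b \wedge (e - a)$. As $\LP(ab) = \RP(ba)$, Proposition~\ref{p:lp-rp} gives
\[
    b - \bigl(b \wedge (e - a)\bigr) \sim a - \bigl(a \wedge (e - b)\bigr).
\]
Let $u = e - t$. Taking $(a, b)$ to be $(p, t)$ and then $(q, u)$, we obtain
\[
    t - (t \wedge q) \sim p - (p \wedge u)
    \qquad\text{and}\qquad
    u - (u \wedge p) \sim q - (q \wedge t).
\]
Hence we may take $p' = p - (p \wedge u)$, $q' = t \wedge q$ and $t' = t - q'$.
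\end{proof}

If $p + q$ contains a copy of $g$, then any projection in $R$ can be divided in
this way so that a copy of $g$ is left over.

\begin{lemma}
\label{l:move}
Let $p$, $q$ and $t$ be projections in $R$ with $pq = 0$ and $g \precsim p + q$.
There are projections $p' \leq p$, $q' \leq q$ and $t' \leq t$ such that
\[
    p' \sim t',
    \qquad
    q' \sim t - t',
    \qquad\text{and}\qquad
    g \precsim (p - p') + (q - q').
\]
\end{lemma}

\begin{proof}
Choose $v$ with $v^*v = g$ and $vv^* \leq p + q$. Apply Lemma~\ref{l:refine} to the
projection $(vs_0)t(vs_0)^*$, and transport its resulting subprojection back along
$vs_0$ to get $t'$. The last assertion holds because
\[
    g \sim (vs_1)(vs_1)^* \leq p + q - (vs_0)t(vs_0)^*. \qedhere
\]
\end{proof}

\subsection{Counting}
\label{s:count}

The argument below uses only refinement and countable additivity, and is in the
spirit of Tarski's theory of cardinal algebras~\cite{tarski}.

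\begin{proposition}
\label{p:count}
If $p$ and $q$ are orthogonal projections with $p + q = g$, then at least one of
them is infinite.
\end{proposition}

\begin{proof}
We first construct commuting projections $a_1, a_2, \ldots$ in $R$, pairwise
orthogonal projections $p_n \leq p$, and pairwise orthogonal projections
$q_n \leq q$, such that
\[
    p_n \sim a_n,
    \qquad
    q_n \sim g - a_n,
    \qquad\text{and}\qquad
    g \precsim \Bigl(p - \sum_{m \leq n} p_m\Bigr)
             + \Bigl(q - \sum_{m \leq n} q_m\Bigr).
\]
Suppose that this has been done for all indices less than $n$. The projections
$a_1, \ldots, a_{n-1}$ generate a finite Boolean algebra with unit $g$. Apply
Lemma~\ref{l:move} to each of its atoms $t$ in turn, each time using what remains
of $p$ and $q$. Let $p_n$, $q_n$ and $a_n$ be the sums of the resulting projections
$p'$, $q'$ and $t'$, respectively. Then $a_n$ commutes with each atom, and hence
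with $a_1, \ldots, a_{n-1}$. This completes the construction.

For $k \geq 1$ and $n \geq 0$, consider the atoms of the Boolean algebra generated
by $a_1, \ldots, a_n$. Let $c_{k,n}$ be the sum of those that lie below $a_m$ for
at least $k$ indices $m \leq n$. Define $d_{k,n}$ in the same way with $g - a_m$ in
place of $a_m$. Both increase with $n$ and decrease with $k$, and both vanish when
$n = 0$. Let
\[
    c_k = \sup_n c_{k,n},
    \qquad
    d_k = \sup_n d_{k,n},
    \qquad
    c = \inf_k c_k,
    \qquad\text{and}\qquad
    d = \inf_k d_k.
\]

For $n \geq 1$, the difference $c_{k,n} - c_{k,n-1}$ is the sum of the atoms that
lie below $a_n$ and below exactly $k - 1$ of the earlier terms. For fixed $n$, these
differences are thus pairwise orthogonal subprojections of $a_n$. Transporting them
to $p_n$ gives projections $p_{k,n} \leq p_n$, orthogonal for distinct pairs
$(k,n)$, with $p_{k,n} \sim c_{k,n} - c_{k,n-1}$. By Lemma~\ref{l:add-R},
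\[
    c \leq c_k \sim \sup_n p_{k,n}
\]
for each $k$. The projections on the right are pairwise orthogonal and lie below
$p$. By Lemma~\ref{l:infinite}, if $c \neq 0$, then $p$ is infinite. Likewise, if
$d \neq 0$, then $q$ is infinite.

Suppose that $c = 0$. Then $c_k \neq g$ for some $k$. For each $l$, an atom that
lies below fewer than $l$ of $a_1, \ldots, a_{2l}$ lies below at least $l$ of their
complements. Hence
\[
    g - c_k \leq g - c_l \leq g - c_{l,2l} \leq d_{l,2l} \leq d_l
\]
for all $l \geq k$, and so $d \geq g - c_k \neq 0$.
\end{proof}

\subsection{The ideal of finite elements}
\label{s:conclusion}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $e$ and $f$ be finite projections in $A$, and assume that $e \vee f$ is
infinite. By Lemma~\ref{l:infinite}, there is a self-similar projection
$g \leq e \vee f$. Let $p = \RP(eg)$ and $q = g - p$, so that $eq = 0$. The
projection $q - \RP(fq)$ lies below $e \vee f$ and is orthogonal to both $e$ and
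$f$, so it is zero. By Proposition~\ref{p:lp-rp},
\[
    p \sim \LP(eg) \leq e
    \qquad\text{and}\qquad
    q = \RP(fq) \sim \LP(fq) \leq f.
\]
Hence $p$ and $q$ are both finite, contradicting Proposition~\ref{p:count}.
\end{proof}

Left and right projections need not be equivalent outside the setting of
Proposition~\ref{p:lp-rp}, but they are always finite together.

\begin{corollary}
In a countably complete Rickart $*$-ring, $\RP(x)$ is finite if and only if
$\LP(x)$ is finite. The elements $x$ with this property form a $*$-ideal, whose
projections are exactly the finite projections.
\end{corollary}

\begin{proof}
If $\RP(x)$ is infinite, then it dominates a self-similar projection $g$, and
\[
    g = \RP(xg) \sim \LP(xg) \leq \LP(x)
\]
by Proposition~\ref{p:lp-rp}. Hence $\LP(x)$ is infinite. The converse follows by
considering~$x^*$. The set in question is therefore closed under the involution.
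It is a left ideal by Theorem~\ref{t:main}, since $\RP(yx) \leq \RP(x)$ and
$\RP(x + y) \leq \RP(x) \vee \RP(y)$.
\end{proof}

\begin{corollary}
Let $S$ be a unital $*$-ring in which $x^*x = 1$ implies $xx^* = 1$. If the matrix
ring $M_n(S)$, with the $*$-transpose involution, is a countably complete Rickart
$*$-ring, then the same implication holds in $M_n(S)$.
\end{corollary}

\begin{proof}
The diagonal matrix units are finite projections with supremum $1$.
\end{proof}

\section{Unitification}
\label{s:unit}

A $*$-ring $A$, not necessarily unital, is \textit{weakly Rickart} if each
$x \in A$ has a projection $\RP(x)$ such that $x\RP(x) = x$, and such that $xy = 0$
implies $\RP(x)y = 0$. The projections of such a ring form a lattice, and $\RP(x)$
is again the least projection $e$ with $xe = x$~\cite[Section~5]{berberian}. It
follows that $A$ is the directed union of its corners $eAe$, each of which is a
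Rickart $*$-ring with the same right projections as $A$. No completeness is assumed
in this section.

\begin{theorem}
\label{t:unit}
Every weakly Rickart $*$-ring $A$ is a $*$-ideal of a Rickart $*$-ring in which the
elements of $A$ have the same right projections.
\end{theorem}

The inclusions between corners do not preserve units, so we pass to their reduced
product. A suitable ring of scalars can then be found in its centre.

\begin{proof}
Let $Q$ be the quotient of the product $\prod_e eAe$, taken over all projections
$e \in A$, by the $*$-ideal of families that vanish for all sufficiently large $e$.
The product of the classes of $(x_e)$ and $(y_e)$ is zero exactly when $x_ey_e = 0$
for all large $e$, that is, when $\RP(x_e)y_e = 0$ for all large $e$. Hence $Q$ is a
Rickart $*$-ring whose right projections are computed coordinatewise. Each
$x \in A$ satisfies $exe = x$ for all large $e$. Therefore $x \mapsto (exe)_e$
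induces an injective $*$-homomorphism $A \to Q$ that preserves right projections.
Identify $A$ with its image.

Let $Z$ be the set of central elements $z \in Q$ such that $zA \subseteq A$. It is a
unital $*$-subring of $Q$. Hence $A + Z$ is a unital $*$-subring of $Q$ that
contains $A$ as a $*$-ideal. It remains to show that $A + Z$ is closed under the
right projections of $Q$.

Let $z \in Z$. By~\eqref{e:commute}, the projection $\RP(z)$ is central, and so
\[
    \RP(zf) = \RP(z)f
\]
for each projection $f \in Q$. If $f \in A$, then the left-hand side lies in $A$.
As every element of $A$ lies in $fA$ for some such $f$, it follows that
$\RP(z) \in Z$.

Now let $x \in A$, and choose a projection $f \in A$ with $x = fxf$. Then $x + z$
is the sum of $x + zf \in fAf$ and $z(1-f) \in (1-f)Q(1-f)$. Its right annihilator
is the intersection of the right annihilators of these two summands. Hence
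\[
    \RP(x + z) = \RP(x + zf) + \RP(z)(1 - f) \in A + Z. \qedhere
\]
\end{proof}

\end{document}
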